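\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pair}[2]{\left(#1,#2\right)}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\numberwithin{equation}{section}

\begin{document}

\title{The Inverse Spectral Problem for Consecutive Pattern-Avoiding Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
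\maketitle

\begin{abstract}
The probability that a random permutation avoids a set of consecutive
patterns has an asymptotic expansion in the eigenvalues of an integral
operator. We ask which expansions and which eigenvalues occur. We show
that a finite expansion with rational values and a simple dominant
term of base less than $1$ is, up to a constant factor, eventually
equal to such a probability if and only if each of its bases satisfies
$|\lambda|_{p} < p^{1/(p-1)}$ for all primes $p$. For descent patterns
we determine all algebraic growth rates. None of those strictly
between $0$ and $1$ is rational. We also construct ergodic sets of
patterns whose operators have arbitrarily large Jordan blocks, which
disproves a conjecture of Ehrenborg, Kitaev and Perry.
\end{abstract}

\section{Introduction}

The subject of this paper is the spectrum of the operator
\begin{equation}
(Tf)(x_{1},\ldots,x_{m})
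  =
\int_{0}^{1} \chi(y,x_{1},\ldots,x_{m}) \cdot f(y,x_{1},\ldots,x_{m-1}) \, dy
\label{equation_T}
\end{equation}
on $L^{2}([0,1]^{m})$, which Ehrenborg, Kitaev and Perry~\cite{EKP}
attached to a set $S \subseteq \Sym_{m+1}$, where $m \geq 2$. The
{\em pattern} of a sequence of distinct reals is the permutation in the
same relative order, and $\chi$ is the indicator function of the
sequences whose pattern is not in $S$. A {\em factor} of a sequence is
a string of adjacent entries. A permutation {\em avoids} $S$ if no
factor has its pattern in $S$, and $\alpha_{n}(S)$ is the number of
such permutations in $\Sym_{n}$.

We use the following facts from~\cite[Sections~1 and~2]{EKP}. For
$n \geq m$ we have
$\alpha_{n}(S)/n! = \pair{T^{n-m}\mathbf{1}}{\mathbf{1}}$. The operator
$T^{m}$ is compact. Each nonzero point of the spectrum of $T$ is an
eigenvalue and a pole of the resolvent. The order of this pole is the
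{\em index} of the eigenvalue, that is, the size of its largest Jordan
block. The {\em growth rate} $\lim (\alpha_{n}(S)/n!)^{1/n}$ equals the
spectral radius $r(T)$, and it is an eigenvalue when it is positive.
If $S$ is a single pattern, then $\alpha_{n}(S)/n! \sim c \cdot r(T)^{n}$
with $c$ and $r(T)$ positive.

Thus $\alpha_{n}(S)/n!$ has an asymptotic expansion in terms
$P(n) \cdot \lambda^{n}$, where $\lambda$ is an eigenvalue and $P$ is a
polynomial. We study the converse question of which expansions arise.
The answer is arithmetic. Call an algebraic number $\lambda$
{\em admissible} if
$$ |\lambda|_{p} < p^{1/(p-1)} $$
for every prime $p$ and every extension to $\Qbar$ of the $p$-adic
absolute value, normalized by $|p|_{p} = 1/p$. Conjugates of admissible
numbers are admissible. A rational number is admissible only if it is
an integer.

\begin{theorem}
Let $(u_{n})_{n \geq 0}$ be a sequence of rational numbers of the form
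$$ u_{n} = c \cdot \lambda^{n} + \sum_{i=1}^{k} P_{i}(n) \cdot \lambda_{i}^{n} , $$
where $c > 0$, $0 < \lambda < 1$, the $\lambda_{i}$ are distinct complex
numbers with $0 < |\lambda_{i}| < \lambda$, and the $P_{i}$ are nonzero
polynomials. The following are equivalent.
\begin{itemize}
\item[(i)] There are a set of patterns $S$ and a positive integer $C$
such that $\alpha_{n}(S) = C \cdot n! \cdot u_{n}$ for all large $n$.
\item[(ii)] The numbers $n! \cdot u_{n}$ have a common denominator.
\item[(iii)] The numbers $\lambda, \lambda_{1}, \ldots, \lambda_{k}$ are
admissible.
\end{itemize}
\label{theorem_realization}
\end{theorem}

So the only obstruction to realizing such an expansion exactly is that
$\alpha_{n}(S)$ is an integer.

The same condition governs a natural family in which the spectrum is
often infinite. The {\em descent word} of a permutation records each
ascent by $a$ and each descent by $b$. For $U \subseteq \{a,b\}^{m}$,
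let $S(U)$ be the set of permutations whose descent word lies in $U$.
Avoiding $S(U)$ is called {\em descent pattern avoidance}.

\begin{theorem}
Let $T$ be the operator of a set $S(U)$. If a nonzero eigenvalue of $T$
is algebraic, then it is admissible and all of its conjugates are
eigenvalues of $T$.
\label{theorem_descent_eigenvalues}
\end{theorem}

\begin{theorem}
An algebraic number $\lambda$ with $0 < \lambda < 1$ is the growth rate
of some set $S(U)$ if and only if $\lambda$ is admissible and has no
conjugate of larger modulus.
\label{theorem_descent_rates}
\end{theorem}

\begin{corollary}
The growth rate of a set $S(U)$ is $0$, $1$ or irrational.
\end{corollary}

Our last result concerns multiplicities. Let $H_{S}$ be the directed
graph whose vertices are the points of $(0,1)^{m}$ with distinct
coordinates. It has an edge from $(x_{1},\ldots,x_{m})$ to
$(x_{2},\ldots,x_{m+1})$ when $x_{1} \neq x_{m+1}$ and the pattern of
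$(x_{1},\ldots,x_{m+1})$ is not in $S$. The graph is {\em ergodic} if it
is strongly connected and has period $1$. In that case the largest
eigenvalue of $T$ is simple~\cite[Theorem~1.7]{EKP}. Ehrenborg, Kitaev
and Perry conjectured that the other eigenvalues then have index $1$ as
well~\cite[Conjecture~8.1]{EKP}. This is false.

\begin{theorem}
Let $\xi \neq 0$ be an admissible number all of whose conjugates have
modulus less than $1$, and let $r \geq 1$. There is a set $S$ such that
$H_{S}$ is ergodic and $\xi$ is an eigenvalue of $T$ of index at
least~$r$.
\label{theorem_index}
\end{theorem}

\begin{example}
{\rm
Let $v_{n}$ be the sum of the $n$th powers of the roots of
$x^{3} - x/2 - 1/6$. These roots are admissible, and the largest is
$0.836\ldots$. Hence there are $S$ and $C$ with
$$ \frac{\alpha_{n}(S)}{n!}
   = C \cdot \left( v_{n} + n^{5} \cdot (1+(-1)^{n}) \cdot 2^{-n/2} \right) $$
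for all large $n$. If $2^{-n/2}$ is replaced by $3^{-n/2}$, no such $S$
exists.
}
\end{example}

\begin{example}
{\rm
Let $\lambda = \prod_{p} p^{-\theta_{p}} < 1$ be a finite product over
primes with rational exponents. Then $\lambda$ is the growth rate of a
set $S(U)$ exactly when $\theta_{p} < 1/(p-1)$ for all $p$. Thus
$2^{-99/100}$ and $3^{-1/3}$ occur, while $1/2$ and $3^{-1/2}$ do not.
Since $\sum_{p} (\log p)/(p-1)$ diverges, the growth rates are dense in
$[0,1]$.
}
\end{example}

\begin{example}
{\rm
Put $\mu_{1} = 134562$, $\mu_{2} = 124563$, $\mu_{3} = 123564$ and
$\mu_{4} = 123465$. Let $S$ consist of the permutations of length $12$
whose two halves have patterns $\mu_{k}$ and $\mu_{l}$, where $(k,l)$ is
one of
$$ (1,1), \; (1,2), \; (2,2), \; (3,3), \; (3,4), \; (4,4). $$
Then $H_{S}$ is ergodic, and each root of $\xi^{6} = -1/720$ is an
eigenvalue of index at least $2$. See Section~\ref{section_index}.
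}
\label{example_twelve}
\end{example}

We end the introduction with earlier work. For classical permutation
classes, the question of which numbers are growth rates was studied by
Kaiser and Klazar~\cite{Kaiser_Klazar} and Vatter~\cite{Vatter}, among
others. For consecutive patterns, research has mainly addressed the
direct problem. Elizalde and Noy~\cite{EN_I,EN_II} found generating
functions for many patterns, and Elizalde~\cite{Elizalde} found the
single patterns with the largest and the smallest growth rate.
Ehrenborg and Jung~\cite{Ehrenborg_Jung} reduced the eigenvalue problem
for descent patterns to a determinant, which we use in
Section~\ref{section_descent}.

The closest models for our results come from words.
Soittola~\cite{Soittola} characterized the counting sequences of
regular languages. Lind~\cite{Lind} characterized the growth rates of
shifts of finite type, and Boyle and Handelman~\cite{Boyle_Handelman}
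studied the inverse problem for the whole nonzero spectrum of a
non-negative matrix. For words the arithmetic condition is that the
eigenvalues be algebraic integers, and admissibility takes its place
here.

Several of our tools are borrowed. Coding by markers is standard in
symbolic dynamics, and Lemma~\ref{lemma_positive} is the familiar
passage to an eventually positive matrix~\cite{Handelman}. Forbidden
sets that leave adjacent factors uncompared are instances of Kitaev's
partially ordered patterns~\cite{Kitaev}. The recursion in
Section~\ref{section_index} adapts the first occurrence argument of
Guibas and Odlyzko~\cite{Guibas_Odlyzko}. The division argument in
Section~\ref{section_descent} is in the spirit of B\'ezivin and
Robba~\cite{Bezivin_Robba}.

\section{Admissible numbers}

\subsection{Denominators}

Let $s_{p}(n)$ be the sum of the digits of $n$ in base $p$. Legendre's
formula gives, for $n \geq 1$,
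\begin{equation}
|n!|_{p} = p^{-(n - s_{p}(n))/(p-1)} \leq p \cdot n \cdot p^{-n/(p-1)} .
\label{equation_Legendre}
\end{equation}
Let $M$ be an invertible rational matrix whose eigenvalues have
$p$-adic absolute value at most $R$. Since binomial coefficients are
integers, the Jordan form shows that
\begin{equation}
\left| (M^{n})_{kl} \right|_{p} = O(R^{n}) .
\label{equation_powers}
\end{equation}

\begin{lemma}
Let $M$ be an invertible rational matrix with admissible eigenvalues,
and let $q \geq 1$ and $\ell \geq 0$ be integers. Then
$(n-\ell)! \cdot M^{n}/q$ has integer entries for all large $n$.
\label{lemma_integral}
\end{lemma}
\begin{proof}
Only the finitely many primes dividing $q$ or a denominator of $M$ need
attention. For each of them, \eqref{equation_Legendre}
and~\eqref{equation_powers} show that the entries tend to $0$
$p$-adically.
\end{proof}

For $u_{n}$ as in Theorem~\ref{theorem_realization}, put
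\begin{equation}
F(x) = (x-\lambda) \cdot \prod_{i=1}^{k} (x-\lambda_{i})^{\deg P_{i} + 1} .
\label{equation_F}
\end{equation}
This is the polynomial of the shortest linear recurrence for $u_{n}$.
Its coefficients are the unique solution of a linear system with
rational entries, so they are rational.

\begin{lemma}
In Theorem~\ref{theorem_realization}, (i) implies (ii) and (ii) implies
(iii).
\label{lemma_necessary}
\end{lemma}
\begin{proof}
The first implication is clear. Assume (ii), let $\xi$ be a root of
$F$, and let $d = \deg F$. Apply $F(x)/(x-\xi)$, as a polynomial in the
shift operator, to the sequence $u_{n}$. By minimality of $F$ the result
is $\gamma \cdot \xi^{n}$ with $\gamma \neq 0$. Thus $\xi^{n}$ is a fixed
$\Qbar$-linear combination of $u_{n}, \ldots, u_{n+d-1}$, and
$$ |\xi|_{p}^{n}
   = O\left( |(n+d)!|_{p}^{-1} \right)
   = O\left( p^{(n - s_{p}(n+d))/(p-1)} \right) . $$
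For $n + d = p^{j} - 1$ the right-hand side is $O(p^{n/(p-1) - j})$.
Letting $j$ tend to infinity gives $|\xi|_{p} < p^{1/(p-1)}$.
\end{proof}

\subsection{Dominant roots}

Inequalities between vectors or matrices are meant entrywise. We write
$\ee$ for the row vector of ones.

\begin{lemma}
Let $F$ be a monic rational polynomial with $F(0) \neq 0$. Assume that
it has a simple root $\lambda > 0$ that exceeds the other roots in
modulus, and let $0 < \beta < 1$. There is a rational matrix $M$,
similar over $\mathbb{Q}$ to the companion matrix of $F$, such that
$\lambda^{-n} M^{n} \rightarrow \psi \varphi$. Here $\psi$ is a positive
column vector and $\varphi$ is a row vector with
$\varphi M = \lambda \varphi$ and $\beta \ee < \varphi < \ee$.
\label{lemma_positive}
\end{lemma}
\begin{proof}
Let $M_{0}$ be the companion matrix, of size $d$. Then
$\lambda^{-n} M_{0}^{n} \rightarrow \psi_{0} \varphi_{0}$, where
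$\psi_{0}$ and $\varphi_{0}$ are real right and left eigenvectors with
$\varphi_{0} \psi_{0} = 1$. Choose vectors $k_{1}, \ldots, k_{d}$ that
span the kernel of $\varphi_{0}$ and have sum zero, and choose
$\beta' \in (\beta,1)$. The matrix $Q$ with columns
$\beta' \psi_{0} + k_{i}$ is invertible, and it satisfies
$\beta \ee < \varphi_{0} Q < \ee$ and $Q^{-1} \psi_{0} > 0$. These
conditions are open, so they also hold for some rational $Q$. Take
$M = Q^{-1} M_{0} Q$.
\end{proof}

The next lemma is due to Boyd~\cite{Boyd}. We include the short proof.

\begin{lemma}
Let $\lambda > 0$ be algebraic, with no conjugate of larger modulus.
Then some power $\lambda^{q}$ exceeds its other conjugates in modulus.
\label{lemma_Boyd}
\end{lemma}
\begin{proof}
Let $Z$ be the set of conjugates of modulus $\lambda$, and let
$q = |Z|$. Let $g$ be an automorphism of $\Qbar$ with
$g(\lambda) \in Z$. For $\zeta \in Z$ we have
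$\zeta \cdot \overline{\zeta} = \lambda^{2}$, so
$|g(\zeta)| \cdot |g(\overline{\zeta})| = \lambda^{2}$. This forces
$g(\zeta) \in Z$. Hence $g$ fixes the product of the elements of $Z$,
which is $\pm \lambda^{q}$. So every element of $Z$ has $q$th power
$\lambda^{q}$.
\end{proof}

\section{Markers and codes}

We generate a uniform random permutation as the pattern of a uniform
point of $[0,1]^{n}$. In this model the patterns of disjoint factors
are independent. Our sets $S$ will divide a permutation into factors
that can be located without comparing entries of different factors.

\subsection{Markers}

Fix $t \geq 3$ and put $\ell = t+2$. A {\em marker} is a factor with
descent word $a^{t} b$. For $1 \leq k \leq t$, let
$\mu_{k} \in \Sym_{\ell}$ be the permutation with this descent word that
ends in $k+1$. Note that $\mu_{k}$ begins with $1$. A marker with
pattern $\mu_{k}$ has {\em type} $k$. We need four subsets of
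$\Sym_{n}$.
\begin{itemize}
\item $\cA_{n}$: the descent word has no factor $a^{t}$.
\item $\cV_{n}$: the descent word has no factor $a^{t-1}$.
\item $\cC_{n}(k)$: the permutation begins with a marker of type $k$,
and its descent word is $a^{t} b v$, where $v$ has no factor $a^{t}$.
\item $\cT_{n}(k)$: the permutation begins with a marker of type $k$ and
has no other marker.
\end{itemize}
The sets $\cA_{0}$ and $\cV_{0}$ consist of the empty permutation. We
have $\cV_{n} \subseteq \cA_{n}$ and $\cC_{n}(k) \subseteq \cT_{n}(k)$.

\begin{lemma}
Given $\rho < 1$, for every large $t$ there is $\kappa_{0} \in (\rho,1)$
such that
$$ |\cV_{n}| \geq \kappa_{0}^{n} \cdot n! \quad (n \geq 0), \qquad
   |\cC_{n}(k)| \geq \kappa_{0}^{n} \cdot n!/\ell! \quad (n \geq \ell) . $$
\label{lemma_capacity}
\end{lemma}
\begin{proof}
Choose $s \geq 2$ with $\kappa_{0} = (1 - 1/s!)^{1/s} > \rho$, and let
$t \geq 2s-1$. Divide the first $s \lfloor n/s \rfloor$ positions into
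intervals of length $s$. With probability at least $\kappa_{0}^{n}$, no
interval carries an increasing factor. Any $t$ adjacent positions
contain one of the intervals, so the permutation is then in $\cV_{n}$.
For the second bound, a marker of type $k$ followed by any factor with
pattern in $\cV_{n-\ell}$ lies in $\cC_{n}(k)$.
\end{proof}

\subsection{Codes}

Let $d \leq t$. A {\em code} consists of the following finite sets, for
$1 \leq k,l \leq d$:
$$ \cX(k) \subseteq \bigcup_{n} \cA_{n}, \qquad
   \cW(k,l) \subseteq \bigcup_{n} \cC_{n}(k), \qquad
   \cY(k) \subseteq \bigcup_{n} \cT_{n}(k) . $$
Their members are called {\em heads}, {\em codewords} and {\em tails}.
Let $\cL$ be the set of permutations that can be cut into factors
$x \, w_{1} \cdots w_{r} \, y$, with $r \geq 0$, whose patterns satisfy
\begin{equation}
x \in \cX(k_{0}), \qquad w_{i} \in \cW(k_{i-1},k_{i}), \qquad y \in \cY(k_{r})
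\label{equation_parse}
\end{equation}
for some $k_{0}, \ldots, k_{r}$. Let $X(z)$, $B(z)$ and $Y(z)$ be the row
vector, matrix and column vector of exponential generating functions of
the sets $\cX(k)$,$\cW(k,l)$ and $\cY(k)$.

\begin{lemma}
The markers of a permutation satisfying~\eqref{equation_parse} are
exactly the initial markers of $w_{1}, \ldots, w_{r}, y$. Consequently
$\cL$ has the exponential generating function
$X(z) \cdot (I - B(z))^{-1} \cdot Y(z)$.
\label{lemma_parse}
\end{lemma}
\begin{proof}
Consider a letter $b$ of the descent word that does not end one of these
initial markers. If it lies in $x$, or between $x$ and the next factor,
it is not preceded by $a^{t}$, because $x$ has no such factor. If it
lies in $w_{i}$, or between $w_{i}$ and the next factor, the same holds
by the definition of $\cC_{n}(k)$. If it lies in $y$ and is preceded by
$a^{t}$, then $y$ has a second marker, which is excluded.

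So the factorization is obtained by cutting before each marker, and the
$k_{i}$ are the types of the markers. Both are therefore unique. The
formula follows from the independence of disjoint factors.
\end{proof}

Let $E$ be the largest length of a codeword. Call the code {\em closed}
if the following hold for each $k$.
\begin{itemize}
\item[(a)] $\cX(k)$ contains $\cA_{n}$ for all $n < E$, and it is closed
under deleting the first entry of a nonempty member.
\item[(b)] $\cY(k)$ contains $\cT_{n}(k)$ for all $n \leq E + \ell$, and
it is closed under deleting the last entry of a member longer
than~$\ell$.
\end{itemize}

\begin{proposition}
For a closed code there is a set $S$ such that
$\alpha_{n}(S) = |\cL \cap \Sym_{n}|$ for all large $n$.
\label{proposition_code}
\end{proposition}
\begin{proof}
Choose $m$ so large that every member of $\cL$ of length at least $m$
has at least four markers. Put $S = \Sym_{m+1} \setminus \cL$. Let $\pi$
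have length at least $m+2$, and let $\pi'$ and $\pi''$ be the patterns
obtained by deleting its first and its last entry. By induction on the
length, it suffices to show that $\pi \in \cL$ if and only if
$\pi', \pi'' \in \cL$.

Suppose $\pi$ satisfies~\eqref{equation_parse}. If $x$ is nonempty, then
$\pi' \in \cL$ by (a). Otherwise $w_{1}$ without its first entry lies in
some $\cA_{n}$ with $n < E$, and it serves as the head of $\pi'$. If $y$
is longer than $\ell$, then $\pi'' \in \cL$ by (b). Otherwise $w_{r}$
together with what remains of $y$ lies in some $\cT_{n}(k_{r-1})$ with
$n < E + \ell$, and it serves as the tail of $\pi''$.

Conversely, suppose $\pi', \pi'' \in \cL$, and cut $\pi$ before each
marker. Every piece but the last two is a piece of $\pi''$, followed by
the same marker. The last two pieces are the last two pieces of $\pi'$.
By Lemma~\ref{lemma_parse}, all the conditions
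in~\eqref{equation_parse} hold.
\end{proof}

The next lemma supplies heads in prescribed numbers.

\begin{lemma}
Let $1 > \rho_{0} > \cdots > \rho_{J} > 0$. Let $x_{0}, \ldots, x_{J}$ be
integers depending on $N$ such that
$x_{i}/|\cA_{N+i}| \rightarrow \rho_{i}$ as $N \rightarrow \infty$. For
large $N$ there are sets $\cX_{i} \subseteq \cA_{N+i}$ with
$|\cX_{i}| = x_{i}$ such that deleting the first entry maps $\cX_{i+1}$
into $\cX_{i}$.
\label{lemma_nested}
\end{lemma}
\begin{proof}
Choose numbers with
$1 > \beta_{0} > \rho_{0} > \beta_{1} > \cdots > \rho_{J} > \beta_{J+1} > 0$.
Give the members of $\cA_{N}$ independent uniform labels in $[0,1]$.
Give each member of $\cA_{N+i}$ the label of the pattern of its last $N$
entries, and let $\cE_{i}(\beta)$ be the set of those with label less
than $\beta$.

A member of $\cA_{N}$ passes its label to at most $(N+J)^{J}$ members of
$\cA_{N+i}$. So $|\cE_{i}(\beta)|$ has mean $\beta \cdot |\cA_{N+i}|$ and
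variance at most $(N+J)^{J} \cdot |\cA_{N+i}|$. The numbers
$|\cA_{N+i}|$ grow faster than any power of $N$. By Chebyshev's
inequality, for large $N$ some labeling has
$|\cE_{i}(\beta_{i+1})| < x_{i} < |\cE_{i}(\beta_{i})|$ for all $i$.

Choose $\cX_{i}$ of size $x_{i}$ between these two sets. Deleting the
first entry maps $\cX_{i+1} \subseteq \cE_{i+1}(\beta_{i+1})$ into
$\cE_{i}(\beta_{i+1}) \subseteq \cX_{i}$.
\end{proof}

\section{Realizing an expansion}

In this section we assume condition (iii) of
Theorem~\ref{theorem_realization} and build a closed code. The codewords
produce the required eigenvalues, together with many others. The heads
are chosen so that the others cancel and the coefficients come out
right.

Let $F$ be the polynomial~\eqref{equation_F} and let $d = \deg F$. Choose
$t \geq d$ such that Lemma~\ref{lemma_capacity} holds with
$\kappa_{0} > \lambda$. Put $\nu_{n} = |\cA_{n}|/n!$. Since $\cA_{n}$ is
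defined by avoiding one pattern, we have
$$ \nu_{n} \sim \gamma \cdot \kappa^{n} $$
for some $\gamma > 0$ and $\kappa \geq \kappa_{0} > \lambda$. Take $M$,
$\psi$ and $\varphi$ from Lemma~\ref{lemma_positive} with
$\beta = \lambda/\kappa$.

\subsection{Codewords}

For an integer $J$ put
$$ B_{J} = M^{J}/2, \qquad B_{J+1} = M^{J+1}/2, \qquad
   B(z) = B_{J} z^{J} + B_{J+1} z^{J+1} . $$
Below, sums involving $B_{j}$ run over $j \in \{J,J+1\}$.

For large $J$, the entries of $j! \cdot B_{j}$ are positive integers by
Lemmas~\ref{lemma_integral} and~\ref{lemma_positive}. They are
$O(\lambda^{j} \cdot j!)$, so they are at most $|\cC_{j}(k)|$. Hence we
can choose sets $\cW(k,l)$ with generating matrix $B(z)$.

As $J$ tends to infinity, the matrix $B(1/\kappa)$ tends to $0$. Also
$\ee < (\kappa/\lambda) \cdot \varphi$. We fix $J$ so large that, in
addition, $B(1/\kappa)$ has spectral radius less than $1$, that
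$|\cC_{n}(k)| \geq d$ for $n \geq J$, and that
\begin{equation}
\sigma := \ee \cdot (I - B(1/\kappa))^{-1} < (\kappa/\lambda) \cdot \varphi .
\label{equation_sigma}
\end{equation}

\subsection{Tails}

Put $G = J + 1 + \ell$. Let $\cY(k)$ consist of all $\cT_{n}(k)$ with
$n \leq G$, together with $y_{k}$ members of $\cT_{G+1}(k)$, where
$0 \leq y_{k} \leq d$. Then condition (b) holds. Write
$Y(z) = \sum_{j} Y_{j} z^{j}$ and
$$ \eta = \sum_{j} M^{-j} Y_{j} . $$
The vector $\eta$ is an invertible affine function of
$(y_{1},\ldots,y_{d})$, and $M$ has a cyclic vector. So
$\det(\eta, M\eta, \ldots, M^{d-1}\eta)$ is a nonzero polynomial of
degree at most $d$ in the $y_{k}$. We choose the $y_{k}$ so that it does
not vanish.

There is then a rational row vector $v$ with $v M^{n} \eta = u_{n}$ for
$0 \leq n < d$. Both sides satisfy the recurrence given by $F$, so
\begin{equation}
v M^{n} \eta = u_{n} \quad \text{for all } n \geq 0 .
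\label{equation_v}
\end{equation}
Dividing by $\lambda^{n}$ and taking the limit gives
$(v\psi) \cdot (\varphi\eta) = c > 0$. Since
$\varphi\eta = \sum_{j} \lambda^{-j} \varphi Y_{j} > 0$, we have
$v\psi > 0$.

Put $\tau_{n} = v M^{n}$. Then
\begin{equation}
\tau_{n} = \sum_{j} \tau_{n-j} B_{j}
\qquad \text{and} \qquad
\lambda^{-n} \tau_{n} \rightarrow (v\psi) \cdot \varphi .
\label{equation_tau}
\end{equation}
By Lemma~\ref{lemma_integral}, $n! \cdot \tau_{n}$ is an integer vector
for large $n$.

\subsection{Heads}

Define row vectors $\sigma_{n}$, with $\sigma_{n} = 0$ for $n < 0$, by
$$ \sum_{n \geq 0} \sigma_{n} z^{n}
   = \Bigl( \sum_{n \geq 0} \nu_{n} z^{n} \Bigr) \cdot \ee \cdot (I - B(z))^{-1} . $$
Thus $\sigma_{n} = \nu_{n} \ee + \sum_{j} \sigma_{n-j} B_{j}$, and
$n! \cdot \sigma_{n}$ is an integer vector by induction. The series
$(I - B(z))^{-1}$ has non-negative coefficients and converges at
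$1/\kappa$. So dominated convergence gives
$\sigma_{n}/\nu_{n} \rightarrow \sigma$.

We now splice the sequences $\sigma_{n}$ and $\tau_{n}$. For a large
integer $N$ put
$$ C = \left\lceil \frac{\nu_{N}}{(v\psi) \cdot \lambda^{N}} \right\rceil ,
\qquad
\theta_{n} = \begin{cases}
   \sigma_{n} & \text{if } n < N, \\
   C \cdot \tau_{n} & \text{if } n \geq N,
   \end{cases}
\qquad
X_{n} = \theta_{n} - \sum_{j} \theta_{n-j} B_{j} . $$
Each $n! \cdot X_{n}$ is an integer vector. We have $X_{n} = \nu_{n} \ee$
for $0 \leq n < N$, and $X_{n} = 0$ for $n > N + J$
by~\eqref{equation_tau}.

\begin{lemma}
For $0 \leq i \leq J$, the vector $X_{N+i}/\nu_{N+i}$ tends to a limit
$\rho_{i}$ as $N \rightarrow \infty$. These limits satisfy
$\ee > \rho_{0} > \rho_{1} > \cdots > \rho_{J} > 0$.
\label{lemma_splice}
\end{lemma}
\begin{proof}
Since $\kappa > \lambda$, the integer $C$ tends to infinity. Hence, for
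each fixed integer $i$,
$$ C \cdot \tau_{N+i}/\nu_{N} \rightarrow \lambda^{i} \varphi
   \qquad \text{and} \qquad
   \sigma_{N+i}/\nu_{N} \rightarrow \kappa^{i} \sigma . $$
For $0 \leq i \leq J$, equation~\eqref{equation_tau} gives
$X_{N+i} = \sum_{j > i} (C \cdot \tau_{N+i-j} - \sigma_{N+i-j}) B_{j}$.
Therefore
$$ \rho_{i} = \sum_{j > i} \kappa^{-j} \cdot
   \left( (\kappa/\lambda)^{j-i} \varphi - \sigma \right) B_{j} . $$
Every term is positive by~\eqref{equation_sigma}, and every term
decreases strictly as $i$ increases. Finally,
$\varphi B_{j} = \lambda^{j} \varphi/2$ gives
$\rho_{0} = \varphi - \sigma B(1/\kappa) < \ee$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_realization}]
By Lemma~\ref{lemma_necessary} it remains to derive (i) from (iii). Take
$N > J+1$ large. Let $\cX(k)$ consist of all $\cA_{n}$ with $n < N$,
together with the sets of Lemma~\ref{lemma_nested} for
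$x_{i} = (N+i)! \cdot (X_{N+i})_{k}$. That lemma applies by
Lemma~\ref{lemma_splice}.

The resulting code is closed, and $X(z) = \sum_{n} X_{n} z^{n}$. By the
definition of $X_{n}$ we have
$X(z) \cdot (I - B(z))^{-1} = \sum_{n} \theta_{n} z^{n}$.
Proposition~\ref{proposition_code}, Lemma~\ref{lemma_parse} and
equation~\eqref{equation_v} now give a set $S$ such that, for large $n$,
$$ \frac{\alpha_{n}(S)}{n!}
   = \sum_{j} \theta_{n-j} Y_{j}
   = C \cdot v M^{n} \eta
   = C \cdot u_{n} . \qedhere $$
\end{proof}

\section{Eigenvalues of large index}
\label{section_index}

Ergodicity requires every pattern of length $m$ to lie on a cycle, so
the sets of the previous section will not do. Here we use the markers to
describe the forbidden patterns instead of the allowed ones.

Let $2d \leq t$ and $J \geq \ell$. Let $K$ be a $d \times d$ integer
matrix whose entries have absolute value at most $|\cV_{J-\ell}|$. Write
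$K = K^{+} - K^{-}$, where $K^{+}$ and $K^{-}$ are the entrywise positive
and negative parts, and put
$$ W = \begin{pmatrix} K^{-} & K^{+} \\ K^{+} & K^{-} \end{pmatrix} ,
   \qquad \omega = \frac{1}{\ell! \cdot (J-\ell)!} . $$
For $1 \leq k,l \leq 2d$, choose $\cV(k,l) \subseteq \cV_{J-\ell}$ with
$W_{kl}$ elements. Let $S$ be the set of permutations of length
$m + 1 = J + \ell$ that consist, for some $k$ and $l$, of a marker of type
$k$, then a factor with pattern in $\cV(k,l)$, and then a marker of type
$l$. Entries of different factors may compare in any way.

\begin{lemma}
The graph $H_{S}$ is ergodic.
\label{lemma_ergodic}
\end{lemma}
\begin{proof}
The descent word of a member of $S$ begins with $a$, ends with $b$, and
contains $ba$. Let $x$ and $y$ be vertices, with descent words $u$ and
$u'$, and let $R \geq m$. Between $x$ and $y$ insert distinct numbers,
larger than all their coordinates, so that the whole sequence has
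descent word $u \, a^{m} b^{R} u'$. Each factor of length $m$ of this word
ends with $a$, or begins with $b$, or has the form $a^{i} b^{j}$. So the
sequence is a path from $x$ to $y$. Varying $R$ gives such paths of all
large lengths.
\end{proof}

\begin{proposition}
Suppose that $(I - z^{J} \omega K)^{-1}$ has a pole of order $r$ at
$z = 1/\xi$. Then $\xi$ is an eigenvalue of $T$ of index at least $r$.
\label{proposition_pole}
\end{proposition}
\begin{proof}
Fix $i \leq d$. For $l \leq 2d$, let $q_{n}(l)$ be the probability that
a uniform point $x \in [0,1]^{n}$ begins with a marker of type $i$, ends
with a marker of type $l$, and avoids $S$. The row vector $q_{n}$ is zero
for $n < \ell$, and $q_{\ell}$ is the $i$th unit vector divided
by~$\ell!$.

For $n > \ell$, let $\cE_{n}(l)$ be the same event, except that only
$(x_{1},\ldots,x_{n-1})$ is required to avoid $S$. We claim that its
probability $c_{n}$ does not depend on $l$. If $n < 2\ell - 1$, the
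descent of the first marker would be an ascent of the last one, so the
event is empty.

Otherwise let $h = n - \ell + 1 \geq \ell$. Members of $S$ end with a
descent, so no occurrence can end at the positions $h+1, \ldots, n-1$.
Since $\mu_{l}$ begins with $1$, the event consists of three conditions:
\begin{itemize}
\item $(x_{1},\ldots,x_{h})$ begins with a marker of type $i$ and
avoids $S$;
\item $x_{h}$ is smaller than each of $x_{h+1}, \ldots, x_{n}$;
\item $(x_{h+1},\ldots,x_{n})$ has a certain pattern depending on $l$.
\end{itemize}
Permuting the last $\ell-1$ coordinates preserves the measure and the
first two conditions. This proves the claim.

Now $c_{n} - q_{n}(l)$ is the probability that $\cE_{n}(l)$ holds and the
last $J + \ell$ entries form a member of $S$. Let $k$ be the type of the
first marker of that member. Then $(x_{1},\ldots,x_{n-J})$ is counted by
$q_{n-J}(k)$, the next $J - \ell$ entries have their pattern in
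$\cV(k,l)$, and the last $\ell$ entries have pattern $\mu_{l}$.

Conversely, these three conditions imply $\cE_{n}(l)$. Indeed, by the
definition of $\cV_{J-\ell}$, no marker ends at the positions
$n-J+1, \ldots, n-1$, so no occurrence of $S$ ends there. The three
conditions concern disjoint coordinates and are independent. Thus
$$ q_{n} = c_{n} \ee - \omega \cdot q_{n-J} W \qquad (n > \ell) . $$
Put $\delta_{n}(l) = q_{n}(l) - q_{n}(l+d)$ for $l \leq d$. The term
$c_{n} \ee$ cancels, and we get $\delta_{n} = \omega \cdot \delta_{n-J} K$
for $n > \ell$. Hence
\begin{equation}
\sum_{n} \delta_{n}(l) z^{n}
   = \frac{z^{\ell}}{\ell!} \cdot \left( (I - z^{J} \omega K)^{-1} \right)_{il} .
\label{equation_delta}
\end{equation}

Let $f$ be the indicator function of the points of $[0,1]^{m}$ that begin
with a marker of type $i$. Let $g$ be the indicator of ending with a
marker of type $l$, minus the indicator of ending with one of type
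$l+d$. Iterating~\eqref{equation_T} gives
$\delta_{n}(l) = \pair{T^{n-m} f}{g}$ for $n \geq m$. So the meromorphic
function $z^{m} \pair{(I - zT)^{-1} f}{g}$ differs
from~\eqref{equation_delta} by a polynomial. For suitable $i$ and $l$ it
has a pole of order $r$ at $1/\xi$. Hence the resolvent of $T$ has a pole
of order at least $r$ at $\xi$.
\end{proof}

Example~\ref{example_twelve} is the case $t = 4$, $d = 2$, $J = \ell = 6$
and $K = -\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$.

\begin{proof}[Proof of Theorem~\ref{theorem_index}]
Let $M$ be the companion matrix of the $r$th power of the minimal
polynomial of $\xi$, and let $d$ be its size. Choose $t \geq 2d$ such that
Lemma~\ref{lemma_capacity} holds with $\kappa_{0}$ larger than the
spectral radius of $M$.

For large $J$, the matrix $K = M^{J}/\omega$ is integral by
Lemma~\ref{lemma_integral}, and its entries have absolute value at most
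$|\cV_{J-\ell}|$. The left-hand side of
$$ (I - zM)^{-1}
   = \left( I + zM + \cdots + (zM)^{J-1} \right) \cdot (I - z^{J} M^{J})^{-1} $$
has a pole of order $r$ at $1/\xi$. So $(I - z^{J} M^{J})^{-1}$ has a pole
of order at least $r$ there. Now apply Lemma~\ref{lemma_ergodic} and
Proposition~\ref{proposition_pole}.
\end{proof}

\section{Descent pattern avoidance}
\label{section_descent}

\subsection{Algebraic eigenvalues}

We use the Lindemann--Weierstrass theorem: the exponentials of distinct
algebraic numbers are linearly independent over
$\Qbar$~\cite[Theorem~1.4]{Baker}.

\begin{proof}[Proof of Theorem~\ref{theorem_descent_eigenvalues}]
By~\cite[Section~4.2]{EKP}, an eigenfunction with eigenvalue
$\lambda \neq 0$ depends only on $x_{1}$ on each region of $[0,1]^{m}$
with a given descent word. It is bounded, since $T^{m}$ has a bounded
kernel. So it is a vector $f(x)$ of bounded functions of one variable,
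indexed by $\{a,b\}^{m-1}$, and the eigenvalue equation reads
$$ \lambda \cdot f(x) = A \int_{0}^{x} f(y) \, dy + B \int_{x}^{1} f(y) \, dy , $$
where $A$ and $B$ are matrices of zeros and ones determined by $U$.

Put $z = 1/\lambda$. The equation is equivalent to
$f(x) = e^{zx(A-B)} f(0)$ together with $f(0) = B \cdot E(z) \cdot f(0)$,
where
$$ E(z) = \int_{0}^{z} e^{w(A-B)} \, dw
        = \sum_{j \geq 1} (A-B)^{j-1} \frac{z^{j}}{j!} . $$
Hence, as in~\cite{Ehrenborg_Jung}, the nonzero eigenvalues are the
reciprocals of the zeros of $D(z) = \det(I - B \cdot E(z))$.

Write $D(z) = \sum_{j} D_{j} z^{j}$. The series for $E$ shows that
$D_{0} = 1$ and that each $j! \cdot D_{j}$ is an integer. The Jordan form
of $A - B$ shows that
$$ D(z) = \sum_{i} Q_{i}(z) \cdot e^{\gamma_{i} z} , $$
a finite sum in which $Q_{i} \in \Qbar[z]$ and the $\gamma_{i}$ are
distinct algebraic integers.

Suppose the eigenvalue $\lambda$ is algebraic. By the
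Lindemann--Weierstrass theorem, every $Q_{i}$ vanishes at $1/\lambda$. So
$D(z) = (1 - \lambda z) \cdot G(z)$, where $G = \sum_{n} G_{n} z^{n}$ is a
sum of the same form as $D$. Applying an automorphism of $\Qbar$ to the
Taylor coefficients fixes $D$ and takes $G$ to another entire function.
Hence $D$ vanishes at the reciprocal of every conjugate of $\lambda$.

Now fix a prime $p$. If $\gamma$ is an algebraic integer, then so is each
derivative of $z^{j} e^{\gamma z}$ at $0$. Therefore
$|n! \cdot G_{n}|_{p}$ is bounded. On the other hand,
$$ G_{n} = \lambda^{n} \cdot \sum_{j=0}^{n} D_{j} \lambda^{-j} . $$
Suppose $|\lambda|_{p} \geq p^{1/(p-1)}$. By~\eqref{equation_Legendre},
each term of this sum with $j \geq 1$ has absolute value at most
$p^{-s_{p}(j)/(p-1)} < 1$. So the sum has absolute value $1$, and
$|n! \cdot G_{n}|_{p} \geq p^{s_{p}(n)/(p-1)}$. This is unbounded, a
contradiction.
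\end{proof}

\subsection{Events of prescribed probability}

Fix $h \geq 2$. A {\em slot} is a group of $h$ independent uniform
entries. By an {\em event} on several slots we mean a condition on their
descent words.

\begin{lemma}
Let $L \geq 0$ and $0 \leq Z \leq h!^{L}$ be integers. There is an event
on $L + h$ slots with probability $Z/h!^{L}$.
\label{lemma_slots}
\end{lemma}
\begin{proof}
We first prove a claim by induction on $s \leq h$. For each integer
$0 \leq Z < s!$ there is an event on $s$ slots, of probability $Z/s!$, on
which the first slot is not decreasing. For $s = 1$ take the empty event.

For $s > 1$ write
$$ \frac{Z}{s!} = \sum_{i=1}^{s-1} \frac{Z_{i}}{(i+1)!} ,
   \qquad 0 \leq Z_{i} \leq i . $$
With probability $i/(i+1)!$, the first ascent of the first slot is at
position $i$. Intersect this event with an event of probability $Z_{i}/i$
on the next $s-1$ slots. Such an event exists, trivially if $Z_{i} = i$
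and by induction otherwise, because $i$ divides $(s-1)!$. The disjoint
union over $i$ proves the claim.

Now use induction on $L$. The cases $L = 0$ and $Z = h!^{L}$ are trivial.
Otherwise write
$$ \frac{Z}{h!^{L}} = \frac{Z'}{h!} + \frac{1}{h!} \cdot \frac{Z''}{h!^{L-1}} $$
with $0 \leq Z' < h!$ and $0 \leq Z'' < h!^{L-1}$. The claim gives an
event for the first term. For the second term, require that the first
slot decreases and that the other slots lie in an event of probability
$Z''/h!^{L-1}$. The two events are disjoint.
\end{proof}

\subsection{Growth rates}

\begin{proof}[Proof of Theorem~\ref{theorem_descent_rates}]
A positive growth rate is an eigenvalue of largest modulus. So the two
conditions are necessary by Theorem~\ref{theorem_descent_eigenvalues}.

Conversely, assume they hold, and take $q$ from Lemma~\ref{lemma_Boyd}.
Apply Lemma~\ref{lemma_positive} to the minimal polynomial of
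$\lambda^{q}$, of degree $d$, to obtain a matrix $M$. Let $R_{p}$ be the
largest $p$-adic absolute value of a conjugate of $\lambda$, so that
$R_{p} < p^{1/(p-1)}$. By~\eqref{equation_Legendre} we can choose
$h \geq 2$ with $q$ dividing $h+2$ such that
\begin{equation}
2 \cdot \lambda^{h+2} < 1
\qquad \text{and} \qquad
R_{p}^{h+2} \cdot |h!|_{p} < 1
\label{equation_h}
\end{equation}
for every prime $p$ dividing a denominator of $M$. Choose $t \geq h+2$
with $q$ dividing $t + 2 + 4d$.

For an integer $L$, a {\em block} is a sequence made of the following
consecutive groups of entries.
\begin{itemize}
\item First comes a marker, that is, a group with descent word $a^{t} b$.
\item Next come $d$ pairs, exactly one of which is an ascent. If it is
the $k$th pair, the block has {\em type} $k$.
\item Last come $L + h$ slots.
\end{itemize}
In addition, each of the $d$ pairs and each slot is followed by a further
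pair, which must be a descent. No condition is placed on entries of
different groups. The length of a block is
$$ P = t + 2 + 4d + (h+2)(L+h) , $$
which is a multiple of $q$. A random sequence of this length is a block
of type $k$ with probability $1/\Delta$, where
$\Delta = (t+2) \cdot t! \cdot 4^{d} \cdot 2^{L+h}$. This event is
independent of the descent words of the slots.

Put $\Gamma = M^{P/q}$. For large $L$ this matrix is positive. The entries
of $\Delta \cdot \Gamma$ are $O((2\lambda^{h+2})^{L})$, so they are less
than $1$. The entries of $h!^{L} \cdot \Gamma$ are integers,
by~\eqref{equation_powers} and~\eqref{equation_h}. Fix such an $L$.
Lemma~\ref{lemma_slots} gives events $\cE(k,l)$ on the slots with
probabilities $\Delta \cdot \Gamma_{kl}$.

Call a concatenation of $j$ blocks, of types $k_{1}, \ldots, k_{j}$,
{\em valid} if there is $k_{j+1}$ such that the slots of the $i$th block
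lie in $\cE(k_{i},k_{i+1})$ for all $i \leq j$. Let $v_{j}$ be the
probability that $jP$ random entries form a valid concatenation. The sum
of the entries of $\Gamma^{j}$ lies between $v_{j}$ and $d \cdot v_{j}$.
Hence $v_{j}$ is bounded above and below by positive multiples of
$\lambda^{jP}$.

Let $U$ be the set of words of length $4P$ that are not factors of the
descent word of any valid concatenation. Valid concatenations avoid
$S(U)$, so
$$ \alpha_{jP}(S(U))/(jP)! \geq v_{j} . $$

For the reverse bound, note that in a concatenation of blocks every run
of letters $a$ that does not meet an initial marker has length at most
$h + 1 < t$. So the markers are exactly the beginnings of the blocks.

Let $\pi$ avoid $S(U)$ and have length $n > 4P$. Then $\pi$ has a marker
starting in its first $P$ positions. Moreover, any $2P$ adjacent entries
of $\pi$ that begin with a marker lie in a factor of length $4P+1$. They
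therefore form two consecutive blocks of a valid concatenation. It
follows that the first marker begins a valid concatenation of
$\lfloor n/P \rfloor - 2$ blocks. Thus
$$ \alpha_{n}(S(U))/n! \leq P \cdot v_{\lfloor n/P \rfloor - 2} . $$
The two bounds show that the growth rate is $\lambda$.
\end{proof}

\section{Concluding remarks}

Our constructions leave two gaps. The sets in
Theorem~\ref{theorem_realization} are not claimed to have an ergodic
graph $H_{S}$. The multiple eigenvalues in Theorem~\ref{theorem_index}
are not claimed to contribute to $\alpha_{n}(S)$. Can every expansion
allowed by Theorem~\ref{theorem_realization} be realized by a set with
$H_{S}$ ergodic?

All of our sets contain many patterns, since they must ignore the
comparisons between different factors. We do not know whether the
conjecture of Ehrenborg, Kitaev and Perry holds when $S$ is a single
pattern.

Theorem~\ref{theorem_realization} leaves the constant $C$ unspecified.
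The inequality
$\alpha_{n+n'}(S) \leq \binom{n+n'}{n} \cdot \alpha_{n}(S) \cdot \alpha_{n'}(S)$
forces $C \cdot c \geq 1$. Which constants occur?

We have proved that admissibility is necessary in two cases: for the
finite expansions of Theorem~\ref{theorem_realization}, and for descent
patterns. For a general set $S$ we cannot even rule out the growth rate
$1/2$. We expect the following.

\begin{conjecture}
For every set $S$, each nonzero algebraic eigenvalue of $T$ is
admissible, and its conjugates are eigenvalues of $T$.
\end{conjecture}

If this holds, then Theorem~\ref{theorem_descent_rates} lists the
algebraic growth rates in $(0,1)$ of all sets of consecutive patterns.

\end{document}
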